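# Geometric finiteness and tameness for relatively Anosov groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich and Leeb compactified the locally symmetric space of an Anosov group by attaching the quotient of a domain in the Finsler boundary. We extend their theorem to all non-elementary relatively Anosov groups. The bordified quotient is a compact core together with finitely many product cusps, so the locally symmetric space is the interior of a compact orbifold with corners. The analogous statement holds for domains in flag manifolds. Conversely, compactness modulo cusps characterizes relatively Anosov groups among transverse groups. The proof gives a complete positive answer to a question of Haïssinsky and Tukia on convergence groups. We also show that undistorted transverse subgroups of simple Lie groups are Anosov.

## 1. Introduction

### 1.1. Setting

Let $X=G/\mathsf K$ be a symmetric space of noncompact type, with $G=\mathrm{Isom}(X)^0$. Let $o$ be the base point, $W$ the Weyl group and $\mu:G\to\mathfrak a^+$ the Cartan projection. Let $\overline X$ be the regular Finsler compactification of $X$, which equals the maximal Satake compactification [KL1].

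Fix a nonempty set $\theta$ of simple restricted roots that is invariant under the opposition involution. We regard the points of $\mathcal F_\theta=G/P_\theta$ as simplices of the Tits building. Put
$$\kappa(g)=\min_{\alpha\in\theta}\alpha(\mu(g)).$$
For Cartan decompositions $g_n=k_n\exp(\mu(g_n))k_n'$, we write $g_n\to\tau\in\mathcal F_\theta$ if $\kappa(g_n)\to\infty$ and $k_nP_\theta\to\tau$.

A discrete subgroup $\Gamma<G$ is *$\theta$-regular* if $\kappa$ is a proper function on $\Gamma$. Its limit set $\Lambda\subset\mathcal F_\theta$ is the set of limits of sequences in $\Gamma$. The group is *$\theta$-transverse* if it is $\theta$-regular and distinct points of $\Lambda$ are antipodal. It then acts on $\Lambda$ as a convergence group, and it is *non-elementary* if $|\Lambda|\ge3$.

A non-elementary transverse group is *relatively $\theta$-Anosov* if every point of $\Lambda$ is conical or bounded parabolic (see §2). By Yaman's theorem [Ya], this is equivalent to the definition through the Bowditch boundary; see [KL2, ZZ].

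Fix a *balanced thickening* $\mathrm{Th}\subset W$. This is an ideal for the Bruhat order with $W=\mathrm{Th}\sqcup w_0\mathrm{Th}$. We require it to be left invariant under the Weyl group $W_\theta$ of $P_\theta$. Such thickenings always exist [KL1, §8.3]. Throughout, $Z$ is one of the following spaces:

* the compactification $\overline X$;
* a flag manifold $G/Q$ such that $\mathrm{Th}$ is right invariant under the Weyl group of $Q$.

Each $\tau\in\mathcal F_\theta$ has a compact thickening $T(\tau)\subset Z$, recalled in §3. A $\theta$-regular group acts properly discontinuously on
$$\Omega_Z=Z\setminus\bigcup_{\lambda\in\Lambda}T(\lambda),$$
by [KL1, KLP1]. The domain $\Omega_{\overline X}$ contains $X$.

### 1.2. Previous results

The main theorem of Kapovich and Leeb [KL1, Theorem 1.4] states that $\Gamma\backslash\Omega_{\overline X}$ is a compact orbifold with corners when $\Gamma$ is $\theta$-Anosov. They prove converses for *uniformly* regular groups.

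Tameness of $\Gamma\backslash X$ for Anosov groups was also proved by Guichard, Kassel and Wienhard [GKW]. Davalo and Riestenberg [DR] recovered it for a subclass using Dirichlet domains. Cocompactness in flag manifolds is due to Guichard and Wienhard [GW] and to Kapovich, Leeb and Porti [KLP1]. These results all concern Anosov groups, so they exclude cusps.

In rank one, the theory with cusps is due to Bowditch [Bo1]. In higher rank, Wang, Yao and Zhang [WYZ] recently characterized projective relatively Anosov groups by a thick–thin decomposition of a flow space lying over pairs of limit points. That result concerns a different space from $\Gamma\backslash X$ and $\Gamma\backslash\Omega_Z$. To my knowledge, neither a cusp decomposition nor tameness was known for these two quotients when $\Gamma$ is a general relatively Anosov group.

Haïssinsky and Tukia asked the following question ([KL1, §10.2], [Tu2, p. 77]). Suppose a hyperbolic group $\Gamma$ acts as a convergence group on a compact metrizable space $\Sigma$, and $\Lambda\subset\Sigma$ is an invariant compact set equivariantly homeomorphic to $\partial\Gamma$. Is the action on $\Sigma\setminus\Lambda$ cocompact? Kapovich and Leeb proved this when $\Gamma$ is virtually torsion-free and $\Sigma\setminus\Lambda$ has finitely many path components.

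### 1.3. New results

**Theorem A (tameness).** *Let $\Gamma<G$ be relatively $\theta$-Anosov, with $k$ orbits of parabolic points. Then, as a smooth orbifold with corners,*
$$\Gamma\backslash\Omega_Z=M_0\ \cup\ \bigsqcup_{i=1}^k N_i\times[0,\infty),$$
*where $M_0$ and the $N_i$ are compact orbifolds with corners, and the gluing is along the $N_i\times\{0\}$. The set $N_i\times(0,\infty)$ is the quotient of a cusp region by the stabilizer of the $i$-th parabolic point. In particular:*

1. *For $Z=\overline X$, every $N_i$ is nonempty, and $\Gamma\backslash X$ is the interior of a compact orbifold with corners. If $\Gamma$ is torsion-free, $\Gamma\backslash X$ is homeomorphic to the interior of a compact manifold with boundary.*
2. *For $Z=G/Q$, the quotient $\Gamma\backslash\Omega_Z$ is the interior of a compact orbifold with boundary.*

The case $k=0$ is the cocompactness theorem of [KL1] and [KLP1]. We assume no uniform regularity, Zariski density or special form of the peripheral subgroups. Cusp regions and compactness modulo cusps are defined in §2 and §3.

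**Theorem B (characterization).** *A non-elementary $\theta$-transverse group is relatively $\theta$-Anosov if and only if its action on $\Omega_{\overline X}$ is compact modulo cusps. It is $\theta$-Anosov if and only if this action is cocompact.*

**Theorem C (convergence groups).** *Let $\Gamma$ act as a convergence group on a compact metrizable space $\Sigma$, with limit set $\Lambda$ of at least two points. If every limit point is conical or bounded parabolic, then the action on $\Sigma\setminus\Lambda$ is compact modulo cusps. If every limit point is conical, it is cocompact. In particular, the Haïssinsky–Tukia question has a positive answer, with no extra hypothesis on $\Gamma$ or $\Sigma$.*

A discrete group is *S-cocompact* [KL1] if it acts properly discontinuously and cocompactly on $X\sqcup\Omega$ for some invariant open subset $\Omega$ of the Finsler boundary that is a union of small strata.

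**Theorem D (undistorted groups).** *Suppose $\theta$ meets every simple factor of $G$, as it does when $G$ is simple. Then every finitely generated undistorted $\theta$-transverse subgroup is $\theta$-Anosov. Consequently, a $\theta$-transverse subgroup is $\theta$-Anosov if and only if it is S-cocompact.*

The converses in [KL1, §12] assume uniform regularity, which is a linear lower bound for $\kappa$ in terms of $\|\mu\|$. Theorems B and D replace it by transversality, which involves no rate. Remark 6.2 shows that Theorem D needs both antipodality and the condition on the factors.

The proofs use two ideas from earlier work. Collapsing the thickenings to obtain a convergence action comes from [KL1]. Semialgebraic geometry was used to prove tameness in [GKW]. The cohomological cocompactness argument of [KL1] is replaced here by an elementary extremal argument, Proposition 2.3.

## 2. Convergence groups

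Let a countable group $\Gamma$ act by homeomorphisms on a compact metric space $(\Sigma,d)$ with at least three points. Write $B(x,r)$ for open balls.

A sequence $\gamma_n\to\infty$ in $\Gamma$ *collapses*, with attracting point $a$ and repelling point $r$, if $\gamma_n\to a$ locally uniformly on $\Sigma\setminus\{r\}$. The inverse sequence then collapses with $a$ and $r$ exchanged. We assume the action is a *convergence action*, meaning that every sequence $\gamma_n\to\infty$ has a collapsing subsequence. The limit set $\Lambda$ is the compact set of attracting points. The action on $\Omega=\Sigma\setminus\Lambda$ is properly discontinuous.

A point $\xi$ is *conical* if it is the repelling point of a collapsing sequence $(\gamma_n)$ such that $\gamma_n\xi$ converges to a point other than the attracting point. A point $p$ is *parabolic* if its stabilizer $\Gamma_p$ has limit set $\{p\}$. It is *bounded parabolic* if, in addition, $\Gamma_p$ acts cocompactly on $\Lambda\setminus\{p\}$. When $|\Lambda|\ge3$, these notions depend only on the action on $\Lambda$.

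Call the action *geometrically finite* if $|\Lambda|\geq2$ and every limit point is conical or bounded parabolic. We use the following standard consequences of Tukia's work [Tu2] for such actions; see also [Ge]. They are trivial when $|\Lambda|=2$.

* **(C1)** No parabolic point is conical.
* **(C2)** There are finitely many orbits of parabolic points.
* **(C3)** The action on pairs of distinct limit points is cocompact. Thus there is $\delta_0>0$ such that any two distinct $\xi,\eta\in\Lambda$ satisfy $d(\gamma\xi,\gamma\eta)>\delta_0$ for some $\gamma\in\Gamma$.

A *cusp region* at a parabolic point $p$ is a set
$$C=\Sigma\setminus(\{p\}\cup\Gamma_pK),\qquad K\subset\Sigma\setminus\{p\}\text{ compact}.$$
It is open and $\Gamma_p$-invariant, and it may be empty. Taking $K=\Sigma\setminus B(p,1/m)$ gives a cofinal decreasing sequence of cusp regions. We write $\widehat C=\overline C\setminus\{p\}$.

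A sequence $(z_n)$ in $\Sigma\setminus\{p\}$ *goes into the cusp at $p$* if it eventually lies in every cusp region at $p$. Equivalently, $h_nz_n\to p$ for every sequence $(h_n)$ in $\Gamma_p$.

**Definition 2.1.** The action on $\Omega$ is *compact modulo cusps* if there are parabolic points $p_1,\dots,p_k$ in distinct orbits, with $k\ge0$, and cusp regions $C_i$ at $p_i$ such that:

* **(a)** $\widehat C_i\subset\Omega$, and $\gamma\widehat C_i\cap\widehat C_j=\emptyset$ unless $\gamma p_i=p_j$;
* **(b)** $\Gamma$ acts cocompactly on $\Omega\setminus\Gamma(C_1\cup\dots\cup C_k)$.

This is modeled on the definition of geometrical finiteness by ends in [Bo1]. In 2.2–2.4 we assume that the action is geometrically finite.

**Lemma 2.2.** *For every parabolic point $p$ and every $\varepsilon>0$, there is a cusp region $C$ at $p$ such that $\gamma C\subset B(\gamma p,\varepsilon)$ for all $\gamma\in\Gamma$.*

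*Proof.* Otherwise there are points $z_n$ going into the cusp at $p$ and elements $\gamma_n$ with
$$d(\gamma_nz_n,\gamma_np)\ge\varepsilon.\tag{1}$$
After extraction, $\gamma_np\to p'$. Choose $q\in\Lambda\setminus\{p'\}$. For large $n$ we have $\gamma_n^{-1}q\in\Lambda\setminus\{p\}$.

By (C1), $p$ is bounded parabolic. So we may replace $(\gamma_n,z_n)$ by $(\gamma_nh_n^{-1},h_nz_n)$, with $h_n\in\Gamma_p$, to make $\gamma_n^{-1}q$ stay in a compact subset of $\Lambda\setminus\{p\}$. This preserves (1) and the limits $z_n\to p$ and $\gamma_np\to p'$.

By (1), $\gamma_n\to\infty$. Extract a collapsing subsequence, with attracting point $a$ and repelling point $r$. Then (1) forces $r=p$. Since $p$ is not conical, $p'=a$. Hence $q\ne a$, and so $\gamma_n^{-1}q\to r=p$. This is a contradiction. ∎

**Proposition 2.3.** *Let $(x_n)$ be a sequence in $\Omega$ whose image leaves every compact subset of $\Gamma\backslash\Omega$. After extraction, there are $\gamma_n\in\Gamma$ such that $\gamma_nx_n$ goes into the cusp at some parabolic point.*

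*Proof.* By hypothesis, every accumulation point of any sequence $(\gamma_nx_n)$ lies in $\Lambda$. Fix $0<\delta<\delta_0/4$ so small that $\Sigma$ is not the union of two balls of radius $\delta$.

*Step 1: an extremal choice of translates.* Every orbit in $\Omega$ accumulates at every point of $\Lambda$, and $\operatorname{diam}\Lambda>4\delta$. So we can choose $y_n\in\Omega$ with $d(x_n,y_n)>2\delta$. The set
$$E_n=\{\gamma\in\Gamma: d(\gamma x_n,\gamma y_n)>2\delta\}$$
contains the identity. It is finite, because a collapsing sequence sends any two points of $\Omega$ towards the same limit.

For $\gamma\in E_n$ put
$$U_n(\gamma)=\gamma^{-1}B(\gamma x_n,\delta).$$
Choose $\gamma_n\in E_n$ for which $U_n(\gamma_n)$ is minimal under inclusion, and replace $(x_n,y_n)$ by $(\gamma_nx_n,\gamma_ny_n)$. We still have $d(x_n,y_n)>2\delta$, and now
$$\text{no }h\in E_n\text{ satisfies }U_n(h)\subsetneq B(x_n,\delta).\tag{2}$$
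After extraction, $x_n\to\xi\in\Lambda$.

*Step 2: a forbidden configuration.* We claim that along no subsequence are there $h_n\in\Gamma$ and distinct $a,b\in\Lambda$ with
$$h_nx_n\to a,\qquad h_n\to b\ \text{ locally uniformly on }\Sigma\setminus\{\xi\}.\tag{3}$$
Suppose there are. By (C3), after multiplying all $h_n$ on the left by one element, we may assume $d(a,b)>2\delta$.

For large $n$, the set $\Sigma\setminus B(x_n,\delta)$ lies in the compact set $\Sigma\setminus B(\xi,\delta/2)$. Its image under $h_n$ therefore shrinks to $b$. The set contains $y_n$, so $h_n\in E_n$ for large $n$. Moreover, for large $n$,
$$h_n\big(\Sigma\setminus B(x_n,\delta)\big)\subset B(b,\delta)\subsetneq\Sigma\setminus B(h_nx_n,\delta).$$
The last inclusion is strict by the choice of $\delta$. Taking complements gives $U_n(h_n)\subsetneq B(x_n,\delta)$, contrary to (2).

*Step 3: conclusion.* Suppose $\xi$ is conical. Then there are $g_j\in\Gamma$ and distinct $a,b\in\Lambda$ with $g_j\xi\to a$ and $g_j\to b$ locally uniformly off $\xi$. Choose increasing indices $n_j$ with $d(g_jx_{n_j},g_j\xi)<1/j$. This produces (3), which is impossible.

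Hence $\xi$ is parabolic. Suppose $(x_n)$ does not go into the cusp at $\xi$. Along a subsequence there are then $h_n\in\Gamma_\xi$ with $h_nx_n\to a\ne\xi$, and necessarily $a\in\Lambda$. Since $x_n\to\xi$, we have $h_n\to\infty$. Thus $h_n\to\xi$ locally uniformly off $\xi$. This again produces (3). ∎

**Proposition 2.4.** *Let $p_1,\dots,p_k$ represent the orbits of parabolic points. Conditions (a) and (b) hold for all sufficiently small cusp regions $C_i$ at $p_i$. For such regions we also have:*

* **(c)** *the natural map $\bigsqcup_i\Gamma_{p_i}\backslash\widehat C_i\to\Gamma\backslash\Omega$ is a closed embedding.*

*Proof.* Take $C_i$ satisfying Lemma 2.2 with $\varepsilon=\delta_0/2$.

If $q\in\widehat C_i\cap\Lambda$, every translate of the pair $(q,p_i)$ has diameter at most $\varepsilon$. If $\gamma\widehat C_i$ meets $\widehat C_j$, every translate of $(\gamma p_i,p_j)$ has diameter at most $2\varepsilon$. So (C3) gives (a).

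The set $\Omega\setminus\Gamma\bigcup_i C_i$ is closed in $\Omega$. If its quotient were noncompact, it would contain a sequence diverging in $\Gamma\backslash\Omega$. Proposition 2.3 would put translates of some terms in some $C_i$, which is impossible. This gives (b).

The map in (c) is continuous, and it is injective by (a). Let $L\subset\Omega$ be compact. By Lemma 2.2 with $\varepsilon<d(L,\Lambda)$, some cusp region $\Sigma\setminus(\{p_i\}\cup\Gamma_{p_i}K)$ misses $\Gamma L$. Hence
$$\widehat C_i\cap\Gamma L\subset\Gamma_{p_i}(K\cap\overline{C_i}).$$
The map is therefore proper, and (c) follows. ∎

**Proof of Theorem C.** The first two assertions follow from Proposition 2.4 and (C1).

For the Haïssinsky–Tukia question, let $\Lambda'\subset\Sigma$ be the given copy of $\partial\Gamma$. We may assume that $\Gamma$ is infinite and $\Lambda'\neq\Sigma$. A closed invariant set with at least two points contains every attracting point, so $\Lambda\subset\Lambda'$.

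If $\Gamma$ is non-elementary, its action on $\partial\Gamma$ is minimal and every point is conical. Thus $\Lambda=\Lambda'$ and every limit point is conical.

If $\Gamma$ is virtually cyclic, some infinite-order element fixes both points of $\Lambda'$. Its positive powers collapse, with one of these points attracting and the other repelling [Tu1, Lemma 2D]. Again $\Lambda=\Lambda'$ and both points are conical.

In either case the action on $\Sigma\setminus\Lambda'$ is cocompact. ∎

## 3. Background on thickenings

The boundary $\overline X\setminus X$ is the disjoint union of the *small strata* $X_\nu$, indexed by the simplices $\nu$ of the Tits building. We have $gX_\nu=X_{g\nu}$, and the parabolic subgroup $P_\nu$ acts transitively on $X_\nu$. A geodesic ray asymptotic to an interior point of $\nu$ converges to a point of $X_\nu$. See [KL1, §5.2].

Let $\operatorname{pos}(\sigma,\sigma_0)\in W$ be the Weyl distance from a chamber $\sigma_0$ to a chamber $\sigma$. For $\tau\in\mathcal F_\theta$, choose any chamber $\sigma_0\supset\tau$ and put
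$$T_0(\tau)=\{\sigma:\operatorname{pos}(\sigma,\sigma_0)\in\mathrm{Th}\}.$$
This compact set of chambers does not depend on $\sigma_0$.

For $Z=\overline X$, the set $T(\tau)$ is the union of those $X_\nu$ for which every chamber containing $\nu$ lies in $T_0(\tau)$. In particular $X_\tau\subset T(\tau)$. For $Z=G/Q$, the set $T(\tau)$ is the image of $T_0(\tau)$, and $T_0(\tau)$ is its full preimage.

We use the following results of [KL1].

* **(K1)** The set $T(\tau)$ is nonempty and compact, and $gT(\tau)=T(g\tau)$ (§8.3).
* **(K2)** If $\tau,\tau'$ are antipodal, then $T(\tau)\cap T(\tau')=\emptyset$. Every chamber of an apartment containing $\tau$ and $\tau'$ lies in $T_0(\tau)\cup T_0(\tau')$ (§§8.1, 11.1).
* **(K3)** If $g_n\to\tau_+$, $g_n^{-1}\to\tau_-$ and $z_n\to z\notin T(\tau_-)$, then every accumulation point of $(g_nz_n)$ lies in $T(\tau_+)$ (§9.2.3).
* **(K4)** Suppose $g_no$ converges to a point of $X_\nu$. After extraction, there is a simplex $\nu_-$ with the following property. For every $\hat\nu$ opposite to $\nu_-$, there is $g\in G$ such that $g\hat\nu=\nu$ and $g_n\sigma\to g\sigma$ for all chambers $\sigma\supset\hat\nu$ (§§9.1.2, 9.2.1).

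For $Z=G/Q$, statements (K1)–(K3) follow by lifting to the full flag manifold, which is the closed orbit in $\overline X$. Since $\mathsf K$ is transitive on $\mathcal F_\theta$, the incidence set $\{(\tau,z):z\in T(\tau)\}$ is compact. The same holds for $T_0$.

**The collapsed space.** Let $\Gamma$ be non-elementary and $\theta$-transverse. Following [KL1, §11], form $\Sigma$ from $Z$ by collapsing each $T(\lambda)$, for $\lambda\in\Lambda$, to a point.

These sets are disjoint by (K2). Compactness of the incidence set shows that the equivalence relation is closed, so $\Sigma$ is compact and metrizable. It also shows that the injection $\Lambda\to\Sigma$ has compact graph, and so is an embedding. Thus
$$\Sigma=\Omega_Z\sqcup\Lambda.$$
By (K3), a sequence in $\Gamma$ with $\gamma_n^{\pm1}\to\lambda_\pm$ collapses on $\Sigma$, with attracting point $\lambda_+$ and repelling point $\lambda_-$. So $\Gamma$ acts on $\Sigma$ as a convergence group with limit set $\Lambda$.

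Cusp regions and compactness modulo cusps for $\Omega_Z$ always refer to this action. A cusp region at $p$ corresponds to a subset $Z\setminus(T(p)\cup\Gamma_pK)$, with $K\subset Z\setminus T(p)$ compact. The group $\Gamma$ is relatively $\theta$-Anosov exactly when its action on $\Sigma$ is geometrically finite.

**A linear representation.** We also use the standard $\theta$-proximal representation $\rho:G\to\mathrm{SL}_d(\mathbb R)$; see [GGKW, §3]. Its highest restricted weight $\chi$ is a positive combination of the fundamental weights $\omega_\alpha$, $\alpha\in\theta$. For a suitable inner product it has the following properties.

* **(R1)** We have $\log\|\rho(g)\|=\chi(\mu(g))$ and $\kappa(g)=2\log\|\rho(g)\|-\log\|\wedge^2\rho(g)\|$.
* **(R2)** Each $\tau\in\mathcal F_\theta$ determines a line $\mathsf l(\tau)$ and a hyperplane $\mathsf h(\tau)$, with $\mathsf l(\tau)\not\subset\mathsf h(\tau')$ for antipodal $\tau,\tau'$. If $g_n^{\pm1}\to\tau_\pm$, every accumulation point of $\rho(g_n)/\|\rho(g_n)\|$ has image $\mathsf l(\tau_+)$ and kernel $\mathsf h(\tau_-)$.

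If $\theta$ meets every simple factor, then $\chi$ is positive on $\mathfrak a^+\setminus\{0\}$. In that case there is $c_0>0$ with
$$\log\|\rho(g)\|\ge c_0\|\mu(g)\|\qquad\text{for all }g\in G.\tag{4}$$

## 4. Proof of Theorem B

In this section $Z=\overline X$. In rank one, a geodesic whose endpoints converge to the same boundary point shrinks to that point. The next lemma is the substitute in higher rank.

**Lemma 4.1.** *Let $\xi_n,\eta_n\in\mathcal F_\theta$ be antipodal, and suppose both sequences converge to $\lambda$. Let $F_n$ be a maximal flat whose boundary apartment contains $\xi_n$ and $\eta_n$. If $x_n\in F_n$ and $x_n\to z\in\overline X$, then $z\in T(\lambda)$.*

*Proof.* Fix a maximal flat $F\ni o$, and choose $g_n\in G$ with $g_nF=F_n$ and $g_no=x_n$. The apartment $\partial F$ has finitely many simplices, so we may assume that $g_n^{-1}\xi_n$ and $g_n^{-1}\eta_n$ are constant.

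If $z\in X$, then $(g_n)$ subconverges in $G$. The limits of $\xi_n$ and $\eta_n$ would then be antipodal, and hence distinct. So $z\in X_\nu$ for some simplex $\nu$.

Let $\sigma$ be a chamber of $\partial F$. By (K2), $g_n\sigma\in T_0(\xi_n)\cup T_0(\eta_n)$. Hence every accumulation point of $(g_n\sigma)$ lies in $T_0(\lambda)$.

Now apply (K4). Every apartment contains a simplex opposite to a given simplex, so we can choose $\hat\nu\subset\partial F$ opposite to $\nu_-$. We obtain an apartment $A=g\,\partial F$ containing $\nu$, such that every chamber of $A$ containing $\nu$ lies in $T_0(\lambda)$.

It remains to pass to all chambers containing $\nu$. Fix a chamber $\sigma_0\supset\lambda$, and let $\sigma_-$ be its projection to the residue of $\nu$. Put $w=\operatorname{pos}(\sigma_-,\sigma_0)$. By the gate property [AB, Chapter 5], every chamber $\sigma\supset\nu$ satisfies
$$\operatorname{pos}(\sigma,\sigma_0)=w\operatorname{pos}(\sigma,\sigma_-),$$
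and the lengths of the two factors add. The second factor lies in the Weyl group $W_\nu$ of the residue. By the subword property, all these positions are at most $wv_0$ in the Bruhat order, where $v_0$ is the longest element of $W_\nu$.

The chambers of $A$ containing $\nu$ form an apartment of the residue. One of them is therefore opposite to $\sigma_-$ in the residue. It has position $wv_0$, so $wv_0\in\mathrm{Th}$. Since $\mathrm{Th}$ is an ideal, every chamber containing $\nu$ lies in $T_0(\lambda)$. Thus $z\in X_\nu\subset T(\lambda)$. ∎

**Proposition 4.2.** *Let $\Gamma$ be non-elementary and $\theta$-transverse. Suppose that points $p_i$ and regions $C_i$ satisfy Definition 2.1 for $\Omega_{\overline X}$. Then each $p_i$ is bounded parabolic, and every limit point outside $\Gamma\{p_1,\dots,p_k\}$ is conical.*

*Proof.* Write $C_i=\Sigma\setminus(\{p_i\}\cup\Gamma_{p_i}K_i)$. Since $C_i$ misses $\Lambda$, we have $\Lambda\setminus\{p_i\}=\Gamma_{p_i}(K_i\cap\Lambda)$. So $p_i$ is bounded parabolic.

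Let $\xi\in\Lambda\setminus\Gamma\{p_1,\dots,p_k\}$. Choose $\eta\in\Lambda\setminus\{\xi\}$ and a maximal flat $F$ whose boundary contains $\xi$ and $\eta$. Let $c$ be a ray in $F$ asymptotic to an interior point of the simplex $\xi$. Then $c(t)\to\xi$ in $\Sigma$.

The open sets $\gamma C_i$ are pairwise equal or disjoint. If a tail of $c$ lay in their union, it would lie in one of them. This would give $\xi\in\gamma\overline{C_i}\cap\Lambda\subset\{\gamma p_i\}$, which is excluded. By (b), there are therefore $t_n\to\infty$ and $\gamma_n\in\Gamma$ with
$$\gamma_nc(t_n)\to z\in\Omega_{\overline X}.$$

Necessarily $\gamma_n\to\infty$. Extract so that $(\gamma_n)$ collapses, with attracting point $a$, and so that $\gamma_n\xi\to a'$. The repelling point is $\xi$, since otherwise $\gamma_nc(t_n)\to a\in\Lambda$. Hence $\gamma_n\eta\to a$.

If $a'=a$, Lemma 4.1 applied to the flats $\gamma_nF$ gives $z\in T(a)$, a contradiction. So $a'\neq a$, and $\xi$ is conical. ∎

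**Proof of Theorem B.** The forward implications are Theorem C applied to the collapsed space $\Sigma$. The relative converse is Proposition 4.2.

If the action is cocompact, Proposition 4.2 with $k=0$ shows that all limit points are conical. By [Bo2, Tu2], the group $\Gamma$ is then hyperbolic and $\Lambda$ is equivariantly homeomorphic to $\partial\Gamma$. For a transverse group this is equivalent to being $\theta$-Anosov [KLP2]. ∎

**Corollary 4.3.** *For a relatively $\theta$-Anosov group and $Z=\overline X$, every cusp region is nonempty.*

*Proof.* If a cusp region at $p_i$ were empty, we could take $C_i=\emptyset$ in Proposition 2.4. Definition 2.1 would then hold with $p_i$ omitted. By Proposition 4.2, $p_i$ would be conical, contrary to (C1). ∎

## 5. The cusps are products

### 5.1. Algebraic preparation

We identify $G$ with the semialgebraic group $\mathrm{Aut}(\mathfrak g)^0\subset\mathrm{SL}(\mathfrak g)$. We use the following theorem of Zhu and Zimmer [ZZ, Theorem 8.1]:

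> If all eigenvalues of all elements of a discrete subgroup of $\mathrm{SL}_m(\mathbb R)$ have modulus one, then the subgroup is a cocompact lattice in its Zariski closure.

**Lemma 5.1.** *Suppose $\theta$ meets every simple factor. Let $p$ be a parabolic point of a non-elementary $\theta$-transverse group $\Gamma$. Then $\Gamma_p$ is cocompact in a closed semialgebraic subgroup $H<G$ that fixes $p$.*

*Proof.* Let $g\in\Gamma_p$ have infinite order, so that $g^{\pm n}\to p$. Every accumulation point of $\rho(g)^n/\|\rho(g)^n\|$ has image in the sum of the generalized eigenspaces of maximal modulus. For negative powers the same holds with minimal modulus. By (R2), both sums contain $\mathsf l(p)$. So all eigenvalues of $\rho(g)$ have the same modulus, which must be one.

By (4), $\|\mu(g^{\pm n})\|=o(n)$. Hence all eigenvalues of $\mathrm{Ad}(g)$ have modulus one. This also holds for elements of finite order.

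The Zariski closure of $\Gamma_p$ lies in $\mathrm{Aut}(\mathfrak g)$ and preserves the parabolic subalgebra of $p$. Its intersection $H$ with $G$ is an open subgroup of finite index in it. The theorem of Zhu and Zimmer shows that $H$ has the required properties. ∎

We give $\overline X$ Oshima's real-analytic structure as a manifold with corners [Os, BJ]. The action of $G$ is smooth, and the strata are the finitely many $G$-orbits. An atlas consists of the $G$-translates of a chart $N^-\times[0,\infty)^r$, where $r$ is the rank. On the interior this chart is $(n,t)\mapsto na_to$, where $\alpha_i(\log a_t)=-\log t_i$ for the simple roots $\alpha_i$.

**Lemma 5.2.** *There is a smooth injection $j:Z\to\mathbb R^N$ with semialgebraic image, on which $G$ acts semialgebraically. It embeds each $G$-orbit as a smooth submanifold, and each $j(T(\tau))$ is semialgebraic.*

*Proof.* For $\overline X$, use Satake's embedding [BJ], which extends
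$$go\longmapsto\frac{\pi(g)\pi(g)^*}{\operatorname{tr}\pi(g)\pi(g)^*}.$$
Here $\pi$ is an irreducible representation with regular highest restricted weight. The image is the closure of a semialgebraic orbit, and the action is the projectivization of a linear action.

In the chart above, $j(n,t)$ is the trace normalization of $\pi(n)D(t)\pi(n)^*$. The matrix $D(t)$ is diagonal, its entries are monomials in the $t_i^2$, and at least one entry is $1$. So $j$ is smooth. Its restriction to each orbit is an equivariant injection, hence an immersion. It is a topological embedding because $Z$ is compact.

For $G/Q$, use its realization as the orbit of a highest weight line, and identify lines with orthogonal projections.

Finally, let $B$ be a minimal parabolic subgroup fixing $\tau$. It preserves $T(\tau)$ and has finitely many orbits on simplices. For $Z=\overline X$, the set $T(\tau)$ is thus a finite union of sets $BP_\nu z$ with $z\in X_\nu$. For $Z=G/Q$, it is a finite union of $B$-orbits. These sets are semialgebraic by the Tarski–Seidenberg theorem. ∎

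### 5.2. The product structure

We use three standard semialgebraic facts [DM, §4].

* A closed semialgebraic subset of $\mathbb R^N$ is the zero set of a nonnegative semialgebraic $C^1$ function.
* The domain of a semialgebraic function has a finite partition into semialgebraic $C^1$ submanifolds on each of which the function is $C^1$.
* A semialgebraic $C^1$ function on such a submanifold has finitely many critical values.

**Proposition 5.3.** *Let $H<G$ be a closed semialgebraic subgroup fixing $p\in\mathcal F_\theta$. Let $P<H$ be a cocompact discrete subgroup acting properly discontinuously on $D=Z\setminus T(p)$. Given a compact set $K\subset D$, there is a $P$-invariant open set $C\subset D\setminus PK$ and a $P$-equivariant diffeomorphism of manifolds with corners*
$$C\cong\widetilde N\times\mathbb R$$
*such that:*

1. *$P$ acts cocompactly on $\widetilde N$ and trivially on $\mathbb R$;*
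2. *$\widetilde N\times[0,\infty)$ is closed in $D$;*
3. *$P$ acts cocompactly on $D\setminus(\widetilde N\times(0,\infty))$.*

*Proof.* Identify $Z$ with $j(Z)$. Choose a nonnegative semialgebraic $C^1$ function $\phi$ on $\mathbb R^N$ with zero set $T(p)$.

*Step 1: an invariant function.* The group $H$ acts properly on $D$, because its cocompact subgroup $P$ does. For $c>0$, the set $Z\cap\{\phi\ge c\}$ is a compact subset of $D$. Hence, as $z$ ranges over a compact subset of $D$, the elements $h\in H$ with $\phi(hz)\ge\phi(z)$ stay in a compact subset of $H$. It follows that
$$f(z)=\max_{h\in H}\phi(hz)$$
is well defined, positive and continuous on $D$. It is also $H$-invariant and semialgebraic.

For $c>0$, the set $\{f\ge c\}=H\cdot(Z\cap\{\phi\ge c\})$ is $P$-cocompact. Write $A(z)\subset H$ for the set where the maximum defining $f(z)$ is attained.

*Step 2: descending directions.* Call a tangent vector $v$ at $z$ *descending* if
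$$d(\phi\circ h)_z(v)<0\qquad\text{for all }h\in A(z).$$
This notion is $H$-invariant, and the descending vectors at a point form a convex cone.

Partition the intersection of $D$ with each $G$-orbit into finitely many semialgebraic $C^1$ submanifolds $S$ on which $f$ is $C^1$. The restrictions $f|_S$ have finitely many critical values in total, and all are positive. Choose $\varepsilon>0$ smaller than all of them and smaller than $\min_K f$. Put $C=\{f<\varepsilon\}$. If $C$ is empty, take $\widetilde N=\emptyset$. Assume from now on that $C\ne\emptyset$.

Let $z\in C\cap S$. Choose $v\in T_zS$ with $d(f|_S)_z(v)=-1$. For each $h\in A(z)$, the $C^1$ function $(f-\phi\circ h)|_S$ is nonnegative and vanishes at $z$. Its differential at $z$ is therefore zero. So $d(\phi\circ h)_z(v)=-1$, and $v$ is descending.

Since $S$ lies in a $G$-orbit, $v$ is the value at $z$ of the vector field $Y_Z$ generated by some $Y\in\mathfrak g$. This field is descending on a neighborhood of $z$ in $D$. Otherwise there would be $z_n\to z$ and $h_n\in A(z_n)$ with $d(\phi\circ h_n)_{z_n}(Y_Z)\ge0$. By Step 1, a subsequence of $(h_n)$ converges to some $h\in A(z)$. Passing to the limit gives $d(\phi\circ h)_z(v)\ge0$, a contradiction.

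*Step 3: a flow.* Choose compactly supported smooth functions $\psi_m\ge0$ on $C$ and elements $Y_m\in\mathfrak g$ such that $(Y_m)_Z$ is descending on $\operatorname{supp}\psi_m$. Arrange that the images of the sets $\{\psi_m>0\}$ cover $P\backslash C$, and that the images of the supports are locally finite. Then
$$V=\sum_m\sum_{\gamma\in P}\gamma_*\big(\psi_m\,(Y_m)_Z\big)$$
is a smooth $P$-invariant descending vector field on $C$. It is tangent to all strata, so it has a local flow preserving them.

Take a proper smooth function $R:P\backslash C\to[0,\infty)$ and divide $V$ by $1+(VR)^2$. Then $|VR|\leq1$, so the flow $\Phi_t$ is complete.

The function $t\mapsto f(\Phi_tz)$ is strictly decreasing. Indeed, take $h\in A(\Phi_tz)$. For $s<t$ close to $t$,
$$f(\Phi_sz)\ge\phi(h\Phi_sz)>\phi(h\Phi_tz)=f(\Phi_tz).$$
So on any compact interval this continuous function attains its maximum only at the left endpoint.

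Moreover,
$$\lim_{t\to+\infty}f(\Phi_tz)=0,\qquad\lim_{t\to-\infty}f(\Phi_tz)=\varepsilon.\tag{5}$$
If either limit lay in $(0,\varepsilon)$, the corresponding half-orbit would stay in a compact subset of $P\backslash C$. The function $f$ would be constant on the flow line through any accumulation point of that half-orbit. This contradicts strict monotonicity.

*Step 4: a smooth cross-section.* Choose a smooth $P$-invariant function $\beta:C\to[0,1]$ that equals $0$ where $f\ge2\varepsilon/3$ and equals $1$ where $f\le\varepsilon/3$. Define
$$u(z)=\int_{-\infty}^0\beta(\Phi_tz)\,dt-\int_0^{\infty}\big(1-\beta(\Phi_tz)\big)\,dt.$$
By (5) and monotonicity, both integrands vanish outside a compact interval, locally uniformly in $z$. So $u$ is smooth and $P$-invariant. A change of variables gives $u(\Phi_sz)=u(z)+s$.

Thus $u$ is a submersion on every stratum, and $\widetilde N=u^{-1}(0)$ is a submanifold with corners. The map $(z,s)\mapsto\Phi_sz$ is an equivariant diffeomorphism $\widetilde N\times\mathbb R\to C$. Its inverse is $z\mapsto(\Phi_{-u(z)}z,u(z))$.

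By (5), the $P$-cocompact set $\{f=\varepsilon/2\}$ projects onto $\widetilde N$. This proves assertion 1. Hence $f$ has a minimum $m_->0$ and a maximum $m_+<\varepsilon$ on $\widetilde N$.

The set $\{u\ge0\}$ is closed in $\{f\le m_+\}$, which is closed in $D$. This proves assertion 2. The complement of $\{u>0\}$ in $D$ is a closed invariant subset of $\{f\ge m_-\}$. This proves assertion 3. ∎

### 5.3. Proof of Theorem A

Let $p_1,\dots,p_k$ represent the parabolic orbits, and put $P_i=\Gamma_{p_i}$. By (K3), $P_i$ acts properly discontinuously on $Z\setminus T(p_i)$.

We first show that the conclusion of Proposition 5.3 holds for each $P_i$. If $\theta$ meets every simple factor, this follows from Lemma 5.1.

In general, write $G=G_1\times G_2$, where $G_1$ is the product of the factors met by $\theta$. The Weyl group $W_2$ of $G_2$ lies in $W_\theta$. So $\mathrm{Th}=\mathrm{Th}_1\times W_2$ with $\mathrm{Th}_1$ balanced. Correspondingly,
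$$Z=Z_1\times Z_2,\qquad T(\tau)=T_1(\tau)\times Z_2.$$
The function $\kappa$ depends only on the $G_1$-component. Therefore $\Gamma\to G_1$ has finite kernel and discrete transverse image, with the same limit set. Apply Lemma 5.1 and Proposition 5.3 to the image of $P_i$ acting on $Z_1$, and then take the product with the compact space $Z_2$. This gives the desired conclusion for $P_i$.

Now choose these product regions $\widetilde N_i\times\mathbb R$ inside cusp regions satisfying Proposition 2.4. Put $N_i=P_i\backslash\widetilde N_i$ and $M=\Gamma\backslash\Omega_Z$. Each $N_i$ is a compact orbifold with corners.

By (a), the $N_i\times\mathbb R$ embed as disjoint open suborbifolds of $M$. By (c) and Proposition 5.3(2), the sets $N_i\times[0,\infty)$ are closed in $M$. By Proposition 5.3(3), each $\widetilde N_i\times(0,\infty)$ is itself a cusp region. So (b) shows that
$$M_0=M\setminus\bigsqcup_iN_i\times(0,\infty)$$
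is compact. The product charts show that $M_0$ is an orbifold with corners. This is the asserted decomposition.

Adding the $N_i\times\{\infty\}$ to $M$ gives a compact orbifold with corners. For $Z=\overline X$, its interior is $\Gamma\backslash X$, and the $N_i$ are nonempty by Corollary 4.3. If $\Gamma$ is torsion-free, it is a manifold with corners, and hence a topological manifold with boundary. For $Z=G/Q$, the $N_i$ are closed orbifolds, possibly empty, and the interior is $M$. ∎

## 6. Proof of Theorem D

Let $\Gamma$ be $\theta$-transverse. Put $\ell(g)=\log\|\rho(g)\|\geq0$. Let $U(g)\in\mathbb P(\mathbb R^d)$ be a longest axis of the image of the unit ball under $\rho(g)$. Write $\angle$ for the angle metric on projective space. Since $\theta$ is invariant under opposition, $\kappa(g^{-1})=\kappa(g)$.

The following estimate is of a standard type; compare [BPS, Appendix A].

**Lemma 6.1.** *For every $\delta>0$ there are $C_0\ge0$ and a finite set $E\subset\Gamma$ with the following property. If $g,h\in\Gamma\setminus E$ and $\angle(U(g^{-1}),U(h))\ge\delta$, then*
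$$\kappa(gh)\ge\kappa(g)+\kappa(h)-C_0\qquad\text{and}\qquad\angle(U(gh),U(g))<\delta.$$

*Proof.* Otherwise there are $g_n,h_n\to\infty$ that satisfy the angle hypothesis but violate the conclusion with $C_0=n$. Extract so that $g_n^{\pm1}$ and $h_n^{\pm1}$ converge to points of $\Lambda$, say $g_n^{-1}\to\tau$ and $h_n\to\tau'$. Extract further so that
$$\rho(g_n)/\|\rho(g_n)\|\to A,\qquad\rho(h_n)/\|\rho(h_n)\|\to B.$$

By (R2), $U(g_n^{-1})\to\mathsf l(\tau)$ and $U(h_n)\to\mathsf l(\tau')$. So $\tau\ne\tau'$, and these flags are antipodal. Hence $\operatorname{im}B\not\subset\ker A$. Thus $AB$ has rank one and the same image as $A$.

It follows that $U(g_nh_n)$ and $U(g_n)$ have the same limit, and that $\ell(g_nh_n)\ge\ell(g_n)+\ell(h_n)-O(1)$. By (R1) and submultiplicativity of $\|\wedge^2\rho\|$, we get $\kappa(g_nh_n)\ge\kappa(g_n)+\kappa(h_n)-O(1)$. This is a contradiction. ∎

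**Proof of Theorem D.** Let $S$ be a finite symmetric generating set of $\Gamma$, with word length $|\cdot|$. By (4) and undistortedness, there are $c,c'>0$ with
$$\ell(\gamma)\ge c|\gamma|-c'\qquad(\gamma\in\Gamma).$$
We will prove a linear lower bound for $\kappa(\gamma)$ in terms of $|\gamma|$. This is equivalent to the Anosov property [KLP3, BPS].

*Step 1: constants.* Fix $L\ge1$ with $\ell(s)\le L$ for $s\in S$. Then $|\ell(sg)-\ell(g)|\le L$. Let $u_g$ be a unit vector in $U(g)$. Since $\kappa(g)\to\infty$, the singular value decomposition gives
$$\ell(sg)-\ell(g)-\log\|\rho(s)u_g\|\longrightarrow0\qquad(g\to\infty\text{ in }\Gamma).$$
By uniform continuity, there are $\delta>0$ and an integer $m\geq1$ such that
$$\big|(\ell(sx)-\ell(x))-(\ell(sy)-\ell(y))\big|\le c/2\tag{6}$$
whenever $s\in S$, $|x|,|y|\ge m$ and $\angle(U(x),U(y))<3\delta$.

Take $C_0$ and $E$ from Lemma 6.1 for this $\delta$. Increase $m$ so that $|g|\ge m$ implies $g\notin E$ and $\kappa(g)\ge C_0+1$.

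*Step 2: many points of a word geodesic see its endpoints in different directions.* Let $1=\gamma_0,\gamma_1,\dots,\gamma_n=\gamma$ be a word geodesic. Put $x_i=\gamma_i^{-1}$ and $y_i=\gamma_i^{-1}\gamma$, and let
$$I=\{i: m\le i\le n-m,\ \angle(U(x_i),U(y_i))\ge3\delta\}.$$
The numbers $F_i=\ell(x_i)-\ell(y_i)$ satisfy
$$F_n-F_0=\ell(\gamma^{-1})+\ell(\gamma)\ge cn-c'.$$
Passing from $i$ to $i+1$ multiplies $x_i$ and $y_i$ on the left by the same generator. So $F_{i+1}-F_i\le2L$ always. By (6), $F_{i+1}-F_i\le c/2$ for $i\in[m,n-m]\setminus I$. Summing gives
$$cn-c'\le cn/2+2L(|I|+2m).\tag{7}$$

*Step 3: these points have separated values of $\kappa$.* Let $i,j\in I$ with $|i-j|\ge m$. We claim that
$$|\kappa(x_i)-\kappa(x_j)|\ge1.\tag{8}$$
Put $g=\gamma_j^{-1}\gamma_i$. Then $|g|\ge m$, $x_j=gx_i$ and $y_j=gy_i$.

If $\angle(U(g^{-1}),U(x_i))\ge\delta$, Lemma 6.1 gives $\kappa(x_j)\ge\kappa(x_i)+1$.

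Otherwise $\angle(U(g^{-1}),U(y_i))\ge\delta$, because $i\in I$. Lemma 6.1 then gives $\angle(U(y_j),U(g))<\delta$. Since $j\in I$, it follows that $\angle(U(g),U(x_j))\ge\delta$. Applying the lemma to the pair $(g^{-1},x_j)$ gives $\kappa(x_i)\ge\kappa(x_j)+1$. This proves (8).

*Step 4: counting.* For $i\in I$, apply Lemma 6.1 to the product $\gamma=x_i^{-1}y_i$. This gives $0\le\kappa(x_i)\le\kappa(\gamma)$. Some residue class modulo $m$ contains at least $|I|/m$ elements of $I$. So (8) gives $|I|/m\le\kappa(\gamma)+1$. Combining this with (7), we obtain
$$\kappa(\gamma)\ \ge\ \frac{c}{4Lm}\,|\gamma|-\frac{c'}{2Lm}-3.$$
Thus $\Gamma$ is $\theta$-Anosov.

Finally, Anosov groups are S-cocompact, and S-cocompact groups are finitely generated and undistorted [KL1, Theorem 1.4 and §12.2]. The last assertion follows. ∎

**Remark 6.2.** Let $\rho_1,\rho_2:F_2\to\mathrm{PSL}_2(\mathbb R)$ be discrete and faithful, with $\rho_1$ Schottky and $\rho_2$ having a cusp. The image of $(\rho_1,\rho_2)$ in the product is $\{\alpha_1\}$-Anosov, hence S-cocompact and undistorted. It is $\{\alpha_1,\alpha_2\}$-regular and $\{\alpha_2\}$-transverse, but it is Anosov for neither set of roots. This familiar example shows that neither antipodality nor the condition on the simple factors can be dropped from Theorem D.

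## References

* **[AB]** P. Abramenko, K. Brown, *Buildings: Theory and Applications*, Springer, 2008.
* **[BJ]** A. Borel, L. Ji, *Compactifications of Symmetric and Locally Symmetric Spaces*, Birkhäuser, 2006.
* **[Bo1]** B. Bowditch, Geometrical finiteness with variable negative curvature, *Duke Math. J.* 77 (1995).
* **[Bo2]** B. Bowditch, A topological characterisation of hyperbolic groups, *J. Amer. Math. Soc.* 11 (1998).
* **[BPS]** J. Bochi, R. Potrie, A. Sambarino, Anosov representations and dominated splittings, *J. Eur. Math. Soc.* 21 (2019).
* **[DM]** L. van den Dries, C. Miller, Geometric categories and o-minimal structures, *Duke Math. J.* 84 (1996).
* **[DR]** C. Davalo, J. M. Riestenberg, Dirichlet domains for Anosov subgroups, arXiv:2402.06408.
* **[Ge]** V. Gerasimov, Expansive convergence groups are relatively hyperbolic, *Geom. Funct. Anal.* 19 (2009).
* **[GGKW]** F. Guéritaud, O. Guichard, F. Kassel, A. Wienhard, Anosov representations and proper actions, *Geom. Topol.* 21 (2017).
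* **[GKW]** O. Guichard, F. Kassel, A. Wienhard, Tameness of Riemannian locally symmetric spaces arising from Anosov representations, arXiv:1508.04759.
* **[GW]** O. Guichard, A. Wienhard, Anosov representations: domains of discontinuity and applications, *Invent. Math.* 190 (2012).
* **[KL1]** M. Kapovich, B. Leeb, Finsler bordifications of symmetric and certain locally symmetric spaces, *Geom. Topol.* 22 (2018); arXiv:1505.03593. Numbering refers to the version dated March 14, 2016.
* **[KL2]** M. Kapovich, B. Leeb, Relativizing characterizations of Anosov subgroups, I, *Groups Geom. Dyn.* 17 (2023); arXiv:1807.00160.
* **[KLP1]** M. Kapovich, B. Leeb, J. Porti, Dynamics on flag manifolds: domains of proper discontinuity and cocompactness, *Geom. Topol.* 22 (2018).
* **[KLP2]** M. Kapovich, B. Leeb, J. Porti, Anosov subgroups: dynamical and geometric characterizations, *Eur. J. Math.* 3 (2017).
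* **[KLP3]** M. Kapovich, B. Leeb, J. Porti, A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings, *Geom. Topol.* 22 (2018).
* **[Os]** T. Oshima, A realization of Riemannian symmetric spaces, *J. Math. Soc. Japan* 30 (1978).
* **[Tu1]** P. Tukia, Convergence groups and Gromov's metric hyperbolic spaces, *New Zealand J. Math.* 23 (1994).
* **[Tu2]** P. Tukia, Conical limit points and uniform convergence groups, *J. Reine Angew. Math.* 501 (1998).
* **[WYZ]** T. Wang, Z. Yao, T. Zhang, Geometric finiteness in paracomplex hyperbolic spaces, arXiv:2609.07628.
* **[Ya]** A. Yaman, A topological characterisation of relatively hyperbolic groups, *J. Reine Angew. Math.* 566 (2004).
* **[ZZ]** F. Zhu, A. Zimmer, Relatively Anosov representations via flows I: theory, arXiv:2207.14737.
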